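# Galois distinction for p-adic GL(n): all multiplicity-free Langlands parameters

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $K/F$ be a quadratic extension of $p$-adic fields, with quadratic character $\eta$. Put $G_N=GL_N(K)$, $H=H_N=GL_N(F)$ and $\nu=|\det|_K$. A representation $\pi$ is *distinguished* if its space of coinvariants $\pi_H$ is nonzero. Write $\pi^*$ for its conjugate contragredient. For irreducible $\pi$, Flicker [F] proved that $\dim\pi_H\le1$ and that distinction implies $\pi\cong\pi^*$.

A segment is a set $\Delta=[a,b]=\{\rho\nu^a,\dots,\rho\nu^b\}$ with $\rho$ cuspidal. Let $\delta(\Delta)$ be the irreducible quotient of $\rho\nu^a\times\dots\times\rho\nu^b$. On a cuspidal line, write $[a,b]\prec[a',b']$ if $a<a'\le b+1$ and $b<b'$. Such segments are *linked*. A *ladder* is a multisegment $\sum[a_p,b_p]$ on one line with both $a_p$ and $b_p$ strictly decreasing.

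Every irreducible representation is the Langlands quotient $L(\mathfrak m)$ of a standard module $S(\mathfrak m)$, for a unique multisegment $\mathfrak m$. The segments of $\mathfrak m$ correspond to the irreducible summands of the Langlands parameter. We always count them with multiplicity.

A $*$-stable cuspidal line has the form $\{\rho\nu^a:a\in I\}$, with $\rho\cong\rho^*$ and $I=\mathbb Z$ or $\frac12+\mathbb Z$. On it $[a,b]^*=[-b,-a]$, and the *centre* of $[a,b]$ is $(a+b)/2$. Call $\Delta$ *symmetric* if $\Delta=\Delta^*$, and *critical* if it is linked to $\Delta^*$.

By work of Kable, Anandavardhanan–Kable–Tandon, Anandavardhanan–Rajan and Matringe, $\rho$ is distinguished or $\eta$-distinguished but not both, and $\delta[-b,b]$ is distinguished exactly when $\rho$ is $\eta^{2b}$-distinguished. So on a given line either every symmetric segment is distinguished (a **good** line, $\epsilon=1$) or none is (a **bad** line, $\epsilon=-1$).

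### Previously known results

The source paper classifies the distinguished irreducible principal series. The best later classifications I know cover:

- generic representations [M1];
- unitary representations [M2];
- standard modules [G, GMM];
- ladders and products of mutually unlinked ladders [G, GMM, M3].

Beyond these classes, the difficulty is to decide whether the invariant form on $S(\mathfrak m)$ descends to $L(\mathfrak m)$.

### New results

**Theorem 1.** Let $\mathfrak m=\mathfrak m^*$ be multiplicity-free. More generally, assume only that:

- **(H1)** no critical segment on a good line is repeated;
- **(H2)** a repeated symmetric segment on a bad line is linked to no segment of $\mathfrak m$.

Then $L(\mathfrak m)$ is distinguished if and only if both of the following hold.

- **(E)** Each symmetric segment on a bad line has even multiplicity.
- **(M)** On each good line there is an injection $f$, from the critical segments of $\mathfrak m$ of positive centre to the segments of $\mathfrak m$ of centre $\ge0$, such that $f(\Delta)\prec\Delta$.

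For generic $L(\mathfrak m)$ with $\mathfrak m=\mathfrak m^*$, conditions (H1), (H2) and (M) are automatic. So Theorem 1 contains the source theorem, the generic classification and the ladder classification.

The next theorem has no multiplicity hypothesis. On a $*$-stable line, the *core* of $\mathfrak m$ consists of its symmetric and critical segments, that is, those with $a\le\frac12$ and $b\ge-\frac12$. On the core, $\prec$ is the partial order "$a<a'$ and $b<b'$". Let $\lambda(\mathfrak m)$ be its Greene–Kleitman partition: $\lambda_1+\dots+\lambda_k$ is the largest size of a union of $k$ chains.

**Theorem 2.** Let $\mathfrak m=\mathfrak m^*$ be any multisegment on one $*$-stable line.

- (a) If the line is bad and $\mathfrak m$ has no symmetric segment, then $L(\mathfrak m)$ is distinguished.
- (b) If the line is good and (M) holds, then $L(\mathfrak m)$ is distinguished.
- (c) Suppose $L(\mathfrak m)$ is distinguished. On a good line, every even part of $\lambda(\mathfrak m)$ has even multiplicity. On a bad line, every odd part does.

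**Examples.** Take $\rho=1$, so that we are dealing with subquotients of unramified principal series.

1. For integers $0\le b_1<\dots<b_t$ and an involution $w\in S_t$, put $\pi_w=L(\sum_i[-b_{w(i)},b_i])$. By Theorem 1 and Lemma 3, $\pi_w$ is distinguished exactly when the number of fixed points of $w$ equals the length of its longest increasing subsequence. It is $\eta$-distinguished exactly when $w$ has no fixed point.
2. The representation $L([1,2]+[-1,1]+[0,0]+[-2,-1])$ of $G_8$ is distinguished. Its square is reducible (Leclerc), so it is not generic, unitary, or a product of ladders.

**Scope.** I do not classify all irreducible distinguished representations, and neither hypothesis of Theorem 1 can simply be dropped. By (D3) below, the multisegment $2[0,1]+2[-1,0]$ on a good line gives a distinguished representation but fails (M). Likewise $[1,1]+2[0,0]+[-1,-1]$ on a bad line satisfies (E) but does not give a distinguished representation. The novelty claim rests on my recollection of the literature.

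**Method.** We show that the functor $\pi\mapsto\pi_H$ is graded for the Khovanov–Lauda–Rouquier (KLR) grading, and we compute its degrees. Positivity of graded decomposition numbers then forces invariant forms to descend. I know the use of KLR gradings and of ladder width for $p$-adic $GL_n$ from work of M. Gurevich. The module in §3 is analogous to the Lusztig–Vogan module on involutions.

Let $s(\mathfrak m)$ be the number of symmetric segments. Let $\omega(\mathfrak m)$ be the least number of chains covering the core, which is the number of parts of $\lambda(\mathfrak m)$. Symmetric segments form an antichain, so $\omega\ge s$.

**Lemma 3.** For $\mathfrak m=\mathfrak m^*$ on a good line, the following are equivalent:

1. (M) holds.
2. The core is a sum of $*$-stable chains, each containing one symmetric segment.
3. $\omega(\mathfrak m)=s(\mathfrak m)$.

*Proof.* A map $f$ as in (M) takes values in the core. Iterating it splits the part of the core of centre $\ge0$ into chains ending at symmetric segments. Adding their mirror images gives (2), which implies (3). Given (3), partition the core into $s(\mathfrak m)$ chains. Each contains one symmetric segment, so we may let $f$ be the predecessor map in these chains. ∎

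## 2. Quoted results

### 2.1 The geometric lemma [M1, O]

Let $Q\subset G=G_N$ be the standard parabolic of type $(N_1,\dots,N_t)$. The $H$-orbits $O$ on $Q\backslash G$ are classified by the relative position of a flag and its conjugate. These positions are the symmetric matrices $(N_{pq})$ of nonnegative integers with row sums $N_p$. The diagonal matrix gives the closed orbit. A set of orbits that is upward closed for the Bruhat order is open.

Filtering $\operatorname{Ind}_Q^GW$ by supports gives subquotients $\mathcal F_O(W)$. Naturally in $W$,
$$H_j(H,\mathcal F_O(W))=H_j(H_O,r_OW).\tag{1}$$
Here $r_O$ is the normalized Jacquet functor to $\prod G_{N_{pq}}$, ordered lexicographically, and $H_O=\{(g_{pq}):g_{qp}=\bar g_{pq}\}$. The references state the case $j=0$. The same computation, Shapiro's lemma followed by exact coinvariants under a unipotent group, gives all $j$. Write $\Phi_O(W)$ for (1) with $j=0$. In particular:

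**(G)** If a product $\pi_1\times\dots\times\pi_t$ of finite length representations is distinguished, then the Jacquet modules of the $\pi_p$ have irreducible subquotients $\sigma_{p1}\otimes\dots\otimes\sigma_{pt}$ with $\sigma_{qp}=\sigma_{pq}^*$ and each $\sigma_{pp}$ distinguished. Factors may be empty.

Recall that a Jacquet module of $\delta(\Delta)$ cuts $\Delta$ into consecutive pieces, the top piece first.

### 2.2 Known distinguished representations

**(D1)** Products of distinguished representations are distinguished. So is $\pi\times\pi^*$ for irreducible $\pi$ (Blanc–Delorme; see [O]).

**(D2)** Let $\mathfrak l=\mathfrak l^*$ be a ladder on a good line, with an odd number of segments and consecutive segments linked. Then $L(\mathfrak l)$ is distinguished [G, M3].

**(D3)** A product of Speh representations $u(\delta,l)$ with $\delta\cong\delta^*$ is irreducible (Bernstein). It is distinguished exactly when each $u(\delta,l)$ with $\delta$ not distinguished occurs an even number of times [M2].

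### 2.3 KLR algebras

Fix a $*$-stable line, with $\rho$ a representation of $G_d$, and write $\rho_a=\rho\nu^a$. Fix a multiset $\beta$ of $n$ elements of $I$. Its orderings $\mathbf i=(i_1,\dots,i_n)$ are called *words*. Put
$$R_0=\mathbb C[x_1,\dots,x_n],\quad R=\mathbb C[[x_1,\dots,x_n]],\quad \alpha_k=x_k-x_{k+1},\quad D=\prod_{k\ne l}(x_k-x_l).$$
Let $\mathfrak x$ be the maximal ideal of $R$. Let $\langle a,b\rangle$ be $2$ if $a=b$, $-1$ if $|a-b|=1$, and $0$ otherwise.

The KLR algebra $A$ is the subalgebra of $(\bigoplus_{\mathbf i}R_0[1/D]e_{\mathbf i})\rtimes S_n$ generated by $R_0$, the idempotents $e_{\mathbf i}$, and the elements
$$\psi_ke_{\mathbf i}=\begin{cases}\alpha_k^{-1}(s_k-1)e_{\mathbf i}&i_{k+1}=i_k,\\ \alpha_ks_ke_{\mathbf i}&i_{k+1}=i_k+1,\\ s_ke_{\mathbf i}&\text{otherwise.}\end{cases}$$
It is graded by $\deg x_k=2$ and $\deg\psi_ke_{\mathbf i}=-\langle i_k,i_{k+1}\rangle$. The whole crossed product is $A[1/D]$, and each $ye_{\mathbf i}$ with $y\in S_n$ is homogeneous. Replacing $R_0$ by $R$ gives the completion $\hat A$. Note that
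$$(\alpha_k\psi_k+\psi_k\alpha_k)e_{\mathbf i}=-2e_{\mathbf i}\qquad\text{if }i_k=i_{k+1}.\tag{2}$$

Let $B\subset G=G_{nd}$ be the parabolic of type $(d,\dots,d)$. Let $Q_k\supset B$ be obtained by merging blocks $k$ and $k+1$. Put
$$W_{\mathbf i}=\rho\nu^{i_1+x_1}\otimes\dots\otimes\rho\nu^{i_n+x_n},\qquad P_{\mathbf i}=\operatorname{Ind}_B^GW_{\mathbf i},\qquad P=\bigoplus P_{\mathbf i},$$
where the space of $W_{\mathbf i}$ is $\rho^{\otimes n}\otimes_{\mathbb C}R$.

**(K1)** The algebra $\hat A$ acts on $P$ on the right, and the action of $\psi_k$ is induced from the Levi of $Q_k$. The functor $V\mapsto P\otimes_{\hat A}V$ is an equivalence from finite-dimensional modules to finite length representations with cuspidal support $\beta$. It is compatible with induction.

This is the Bernstein–Heiermann equivalence [H], combined with the Brundan–Kleshchev–Rouquier isomorphism. To see it in our coordinates, let $\Sigma$ be Bernstein's progenerator for $\rho$ with endomorphism ring $\mathbb C[X^{\pm1}]$. The endomorphism algebra of the progenerator $\Sigma^{\times n}$ is an affine Hecke algebra with a parameter $q>1$. It is generated by the $X_k^{\pm1}$ and the rank one operators
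$$T_k=q+\frac{X_k-qX_{k+1}}{X_k-X_{k+1}}(s_k-1).$$
Complete at the central character $\beta$ by setting $X_ke_{\mathbf i}=q^{i_k+x_k}e_{\mathbf i}$. On the word $s_k\mathbf i$, the fraction is a unit times $\alpha_k^{-1}$, $\alpha_k$ or $1$ in the three cases above. So the completed algebra is $\hat A$.

We identify representations with modules. The *words of* $V$ are the $\mathbf i$ with $e_{\mathbf i}V\neq0$. They are the exponents of its cuspidal Jacquet module, read backwards. The words of a product are the shuffles of words of its factors. The module $\delta[a,b]$ is one-dimensional, with word $(a,\dots,b)$.

**(K2)** [KL] For a ladder $\Delta_1,\Delta_2,\dots$, the words of $L(\sum\Delta_p)$ are obtained by listing the pairs $(p,e)$, $e\in\Delta_p$, so that $(p,e)$ precedes $(p,e+1)$ and $(p+1,e-1)$, and recording $e$. In particular, both $e+1$ and $e-1$ occur between any two occurrences of $e$.

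Call an ordering $\Delta_1,\dots,\Delta_t$ of $\mathfrak m$ *admissible* if $[a,b]$ comes before a different segment $[a',b']$ whenever $a\ge a'$ and $b\ge b'$. Then $S(\mathfrak m)=\delta(\Delta_1)\times\dots\times\delta(\Delta_t)$. Its canonical generator $u$ is killed by $\mathfrak x$, and its word is the concatenation of the segments. Grade $S(\mathfrak m)$ by
$$\deg u=\#\{p<p':\Delta_p=\Delta_{p'}\},$$
and give $L(\mathfrak m)$ the quotient grading.

**(K3)** [BKM, K, VV] These graded modules do not depend on the admissible ordering. Every graded composition factor of the radical of $S(\mathfrak m)$ is some $L(\mathfrak n)$ shifted up by a strictly positive degree.

The last statement is the triangularity between the dual PBW basis and the dual canonical basis.

## 3. The graded module of periods

Assume $\beta=-\beta$. Let $M=P_H$. This is a right $\hat A$-module, and by (K1)
$$V_H=M\otimes_{\hat A}V.$$
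Let $w\in S_n$ satisfy $w^2=1$. Call $(\mathbf i,w)$ *relevant* if $i_{w(k)}=-i_k$ for all $k$, and if $w$ has no fixed point when $\rho$ is not distinguished. Let $I_w\subset R$ be the prime ideal generated by all $x_k+x_{w(k)}$. It determines $w$. Let $w_0$ be the longest permutation.

**Lemma 4.** There are $R$-submodules $M_\Omega\subset M$, stable under the $e_{\mathbf i}$, indexed by the upward closed sets $\Omega$ of involutions and increasing from $0$ to $M$, with the following property. For $w$ minimal in $\Omega$, the quotient $N_w=M_\Omega/M_{\Omega\setminus\{w\}}$ depends only on $w$, and $N_we_{\mathbf i}$ is $R/I_w$ if $(\mathbf i,w)$ is relevant and $0$ otherwise.

*Proof.* By cuspidality, (1) vanishes for $W_{\mathbf i}$ unless the matrix of $O$ is $d$ times that of an involution $w$.

For such an orbit, $\Sigma^{\otimes n}$ is projective, and it remains projective on restriction to $H_O$. Since $W_{\mathbf i}$ is a flat base change of it, the higher homology in (1) vanishes. Hence taking $H$-coinvariants is exact on the support filtration, and this gives the $M_\Omega$.

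It remains to compute $(W_{\mathbf i})_{H_O}$. The action of the centre of $H_O$ shows that it vanishes unless $i_{w(k)}=-i_k$ for all $k$, and that it is killed by $I_w$. Modulo $I_w$ the twisting character is trivial on $H_O$. Schur's lemma and $\dim\rho_H\le1$ finish the computation. ∎

A *lift* for a relevant pair $(\mathbf i,w)$ is an element of $M_{\ge w}e_{\mathbf i}$ whose image generates $N_we_{\mathbf i}$. Any system of lifts with $w\in\Omega$ generates $M_\Omega$ over $R$.

### Rank one

Suppose $w(k)>w(k+1)$. Put $w'=s_kws_k$ if $w(k)\ne k+1$, and $w'=s_kw$ otherwise. Then $w,w'$ are the only involutions in $\langle s_k\rangle w\langle s_k\rangle$, and $w'$ is the minimal element of this double coset. They lie over a single orbit $Y\subset Q_k\backslash G$.

Passing to double cosets preserves the Bruhat order. So $\Omega=\{z\ge w'\}$ and $\Omega\setminus\{w,w'\}$ both come from open subsets of $Q_k\backslash G$. Therefore $\psi_k$ preserves the two corresponding submodules and acts on their quotient $M_Y$. We have an exact sequence
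$$0\to N_w\to M_Y\to N_{w'}\to0.$$

Suppose $i_k\ne i_{k+1}$. Then $\psi_k:M_Ye_{\mathbf i}\to M_Ye_{s_k\mathbf i}$ is semilinear. Modulo $\mathfrak x$, it comes by applying $\Phi_Y$ from a nonzero map
$$\rho_{i_k}\times\rho_{i_{k+1}}\to\rho_{i_{k+1}}\times\rho_{i_k},$$
tensored with the other $\rho_{i_l}$. The cokernel $Z$ of the displayed map is zero unless $|i_k-i_{k+1}|=1$. In that case it is irreducible, with Jacquet module $\rho_{i_k}\otimes\rho_{i_{k+1}}$. Right exactness and Nakayama's lemma give
$$\psi_k:M_Ye_{\mathbf i}\to M_Ye_{s_k\mathbf i}\text{ is onto}\iff\Phi_Y(\rho_{i_1}\otimes\dots\otimes Z\otimes\dots\otimes\rho_{i_n})=0.\tag{3}$$

**Lemma 5.** Suppose $(\mathbf i,w)$ and $(s_k\mathbf i,w')$ are relevant. If $v$ is a lift for the first pair, then $v\psi_k$ is a lift for the second.

*Proof.* The map $N_we_{\mathbf i}\to N_{w'}e_{s_k\mathbf i}$ induced by $\psi_k$ is semilinear, so it suffices to show that it is onto.

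Suppose $i_k\ne i_{k+1}$. Then $w'=s_kws_k$, and $(\mathbf i,w')$ is not relevant. Thus $M_Ye_{\mathbf i}=N_we_{\mathbf i}$. The functor $\Phi_Y$ takes the Jacquet module to the Levi of $B$ and pairs its factors according to $w'$. Since $(\mathbf i,w')$ is not relevant, (3) gives surjectivity.

Suppose $i_k=i_{k+1}$. The cokernel is $M_Ye_{\mathbf i}/(N_we_{\mathbf i}+N_we_{\mathbf i}\psi_k)$. It carries actions of $R$ and $\psi_k$, hence of $s_k$. So it is killed by $I_{w'}+s_kI_{w'}$. This ideal contains $\alpha_k$, so the cokernel is zero by (2). ∎

Every involution $w'\ne w_0$ has an ascent $k$. So every relevant pair with $w'\neq w_0$ arises in Lemma 5 from a relevant pair with a longer involution. Consequently:

**(L)** Lifts for all relevant pairs can be obtained from lifts for $w_0$ by applying products of the $\psi_k$. In particular $M=N_{w_0}\hat A$.

**Lemma 6.** Multiplication by $D$ is injective on $M$.

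*Proof.* By Lemma 4, every associated prime of $M$ is some $I_z$. It contains $D$ only if $z$ has at least two fixed points. Suppose such a $z$ occurs, and choose one, $w'$, of maximal length.

Choose $t\in M_\Omega e_{\mathbf i}$ with annihilator $I_{w'}$, with $\Omega$ as small as possible. If $z$ is minimal in $\Omega$, then $t$ has nonzero image in $N_z$, so $I_{w'}\subset I_z$. If $z\ne w'$, multiplying $t$ by an element of $I_z\setminus I_{w'}$ would let us shrink $\Omega$. Thus $t\in M_{\ge w'}$, and its image in $N_{w'}$ is nonzero.

Choose $k$ with $w'(k)<w'(k+1)$. Suppose first that $k$ and $k+1$ are not both fixed, so that $\alpha_k\notin I_{w'}$. The element $\varphi=\alpha_ks_k\in A$ satisfies $\varphi^2=-\alpha_k^2$. Hence $t\varphi$ has annihilator $I_{s_kw's_k}$, contradicting maximality.

Suppose both are fixed. Then $i_k=i_{k+1}=0$; put $w=s_kw'$. The $\alpha_k$-power torsion in $M_Ye_{\mathbf i}$ is stable under $\psi_k$, which commutes with $\alpha_k^2$. It meets $R/I_w$ trivially, so it embeds in $R/I_{w'}$ and is killed by $\alpha_k$. By (2) it is zero. But it contains the nonzero image of $t$, a contradiction. ∎

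**Proposition 7.** There is a graded $A$-module $M_0$ with $M=M_0\otimes_A\hat A$. Every relevant pair has a homogeneous lift $v_{\mathbf i,w}$, and
$$\deg v_{\mathbf i,w}=C-\frac12\sum_{\substack{k<l\\ w(k)<w(l)}}\langle i_k,i_l\rangle-\epsilon\,h(\mathbf i,w).\tag{4}$$
Here $C$ is independent of $(\mathbf i,w)$, and $h(\mathbf i,w)=\#\{k:k\le w(k),\ i_k\in\{0,-\tfrac12\}\}$.

*Proof.* We may assume $M\neq0$.

**Construction of the grading.** By Lemma 6, $M$ embeds in $M'=M[1/D]$, on which $S_n$ acts. If $w(k)\ne z(k)$, then $I_w+I_z$ contains $x_{w(k)}-x_{z(k)}$. So the ideals $I_w$ become pairwise comaximal after inverting $D$, and
$$M'=\bigoplus_wN_w[1/D].$$
Only conjugates of $w_0$ contribute, and $S_n$ permutes these summands transitively. Thus $M'$ is induced from $N_{w_0}[1/D]$, with its action of the centralizer $\Gamma$ of $w_0$.

Write $N_{w_0}=v\mathcal O$, where $\mathcal O=\bigoplus(R/I_{w_0})e_{\mathbf i}$ and the sum is over the words relevant for $w_0$. For $y\in\Gamma$, write $vy=vc_y$. Then $(c_y)$ is a cocycle with values in $\mathcal O[1/D]^\times$.

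The ring $R/I_{w_0}$ is a power series ring, in which $D$ is a nonzero product of linear forms. By unique factorization, $\mathcal O[1/D]^\times$ is the direct product of two $\Gamma$-stable subgroups: the units whose components are all homogeneous, and $1+\mathfrak x\mathcal O$. The second is a $\mathbb Q$-vector space via the logarithm, so its $H^1$ vanishes. After multiplying $v$ by a unit, we may therefore assume that every $c_ye_{\mathbf i}$ is homogeneous.

The vectors $(\deg c_ye_{\mathbf i}-\deg ye_{\mathbf i})_{\mathbf i}$ form a cocycle in a permutation $\mathbb Z[\Gamma]$-module, whose $H^1$ also vanishes. So we can assign degrees to the $ve_{\mathbf i}$ that make every relation $vye_{\mathbf i}=vc_ye_{\mathbf i}$ homogeneous.

Inducing $\sum_{\mathbf i}ve_{\mathbf i}R_0[1/D]$ from $\Gamma$ to $S_n$ now gives a graded $A[1/D]$-module $M_0'$ with $M_0'\otimes_{R_0}R=M'$. Put $M_0=\sum_{\mathbf i}ve_{\mathbf i}A$, a graded submodule. By flatness, $M_0\otimes_A\hat A=M_0\otimes_{R_0}R$ embeds in $M'$. By (L), its image is $M$ and homogeneous lifts exist.

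It follows that each $M_\Omega$ is the completion of a graded submodule. Hence all homogeneous lifts for a given pair have the same degree.

**The degrees.** Relevant pairs with the same number of fixed points are conjugate under $S_n$. So the following three moves connect all relevant pairs, and it suffices to check that both sides of (4) change equally under each.

*(i) Replace $(\mathbf i,w)$ by $(s_k\mathbf i,s_kws_k)$, where the length drops by 2.* By Lemma 5 the degree changes by $-\langle i_k,i_{k+1}\rangle$. The sum in (4) gains two terms equal to $\langle i_k,i_{k+1}\rangle$, and $h$ is unchanged.

*(ii) On a good line, replace a cycle $(k,k+1)$ with letters $0,0$ by two fixed points.* By Lemma 5 the degree drops by 2. The sum gains 2 and $h$ gains 1.

*(iii) Exchange the letters $a,-a$ of a cycle $(k,k+1)$, where $a\neq0$.* The sum is unchanged. For both words, $M_Y$ reduces to $N_w$.

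If $|a|\ne\frac12$, then $\psi_k$ is an isomorphism of degree 0, and $h$ is unchanged.

If $|a|=\frac12$, the two maps $\psi_k$ have degree 1. Their composite is $\pm\alpha_k$, a nonzero linear form in $R/I_w$. So exactly one of them is onto. By (3), the map from $(\frac12,-\frac12)$ to $(-\frac12,\frac12)$ is onto exactly when $\delta[-\frac12,\frac12]$ is not distinguished, that is, when $\epsilon=-1$. Thus passing from $(\frac12,-\frac12)$ to $(-\frac12,\frac12)$ changes the degree by $-\epsilon$, while $h$ gains 1. ∎

For graded $V$, the space $V_H=M_0\otimes_AV$ is therefore graded, and it is right exact in $V$.

## 4. Descent to the Langlands quotient

Fix an admissible ordering of a multisegment $\mathfrak m$ with support $\beta$. Let $u$ be the generator of $S(\mathfrak m)$ and $\mathbf i$ its word.

A *pairing* is an involution $\tau$ of $\{1,\dots,t\}$ with $\Delta_{\tau p}=\Delta_p^*$, having no fixed point if the line is bad. Let $w_\tau\in S_n$ map block $p$ to block $\tau p$, reversing the order. Put
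$$c(\mathfrak m)=\#\{[a,b]\in\mathfrak m:a\le0\le b\},\qquad\kappa(\mathfrak m)=\begin{cases}c(\mathfrak m)+s(\mathfrak m)&\text{on a good line},\\-c(\mathfrak m)&\text{on a bad line}.\end{cases}$$

**Lemma 8.**

(a) For the ordering by lexicographically decreasing $(b,a)$, the space $S(\mathfrak m)_H$ is spanned by the vectors $v_{\mathbf i,w_\tau}\otimes u$, where $\tau$ runs over the pairings.

(b) For any admissible ordering,
$$\deg(v_{\mathbf i,w_\tau}\otimes u)=C+\iota(\tau)-\tfrac\epsilon2\bigl(c(\mathfrak m)+\#\mathrm{Fix}\,\tau\bigr),$$
where $\iota(\tau)=\#\{p<p':\Delta_p=\Delta_{p'},\ \tau p>\tau p'\}$.

(c) The space $L(\mathfrak m)_H$ lies in degrees $\ge C-\kappa(\mathfrak m)/2$. It vanishes unless $\mathfrak m=\mathfrak m^*$ and (E) holds.

*Proof.* (a) The orbit argument follows [G]. Let $Q$ be the parabolic inducing $S(\mathfrak m)$. An orbit with $\Phi_O\neq0$ cuts each $\Delta_p=[a_p,b_p]$, from top to bottom, into pieces $\Delta_{p1},\dots,\Delta_{pt}$ with $\Delta_{qp}=\Delta_{pq}^*$.

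If $\Delta_{1q}$ and $\Delta_{1q'}$ were nonempty with $q<q'$, then
$$b_q=-\min\Delta_{1q}<-\min\Delta_{1q'}=b_{q'},$$
contrary to the ordering. So $\Delta_1=\Delta_{1q}$ for one $q$. The top piece $\Delta_{q1}$ of $\Delta_q$ contains $-b_1=\min\beta$, so it is all of $\Delta_q$. Delete these segments and repeat. We find that $O$ comes from an involution $\tau$. Fixed segments must be distinguished, so $\tau$ is a pairing. The only involution over $O$ that is relevant for $\mathbf i$ is $w_\tau$.

The surjection $P_{\mathbf i}\to S(\mathfrak m)$ is induced from the Levi of $Q$, so it is onto on each step of the support filtration on $Q\backslash G$. On coinvariants it is $v\mapsto v\otimes u$. Since $\mathfrak xu=0$, this proves (a).

(b) Extending $\langle\ ,\ \rangle$ bilinearly gives
$$\langle[a,b],[a',b']\rangle=1_{a=a'}+1_{b=b'}-1_{a=b'+1}-1_{a'=b+1}.$$
If this is nonzero for two different segments, their order is forced by admissibility and is reversed by $*$. So the sum in (4) equals
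$$2\,\#\{p<p':\Delta_p=\Delta_{p'},\ \tau p<\tau p'\}.$$
Next, $h(\mathbf i,w_\tau)$ counts the $p\le\tau p$ with $a_p\le0\le b_p$. It therefore equals $(c(\mathfrak m)+\#\mathrm{Fix}\,\tau)/2$. Adding $\deg u$ gives (b).

(c) This follows from (a) and (b), because $L(\mathfrak m)_H$ is a graded quotient of $S(\mathfrak m)_H$. ∎

**Proposition 9.** Let $\mathfrak m=\mathfrak m_1+\dots+\mathfrak m_r$, where each $\mathfrak m_j$ is a $*$-stable ladder. Let $\pi_j\in\{S(\mathfrak m_j),L(\mathfrak m_j)\}$ be distinguished, and put $\Pi=\pi_1\times\dots\times\pi_r$. Suppose that $\kappa(\mathfrak n)\le\kappa(\mathfrak m)$ whenever $\mathfrak n=\mathfrak n^*$ and $L(\mathfrak n)$ occurs in both $S(\mathfrak m)$ and $\Pi$. Then $L(\mathfrak m)$ is distinguished.

*Proof.* Order $\mathfrak m$ by decreasing centre, breaking ties by increasing $j$. This ordering is admissible. Let $\tau$ be the pairing that preserves each $\mathfrak m_j$. On a bad line it has no fixed point, by Lemma 8(a) applied to the $\mathfrak m_j$. We have $\iota(\tau)=0$, so
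$$\deg(v_{\mathbf i,w_\tau}\otimes u)=C-\kappa(\mathfrak m)/2.\tag{5}$$

Let $u'$ be the canonical generator of $\Pi$ and $\mathbf i'$ its word. Let $w'$ reverse each of its $r$ blocks. Let $y$ be the permutation of letters that sorts them by $j$, keeping their order within each $\mathfrak m_j$. It takes $(\mathbf i,w_\tau)$ to $(\mathbf i',w')$.

*Step 1: for every lift $v'$ for $(\mathbf i',w')$, we have $v'\otimes u'\ne0$ in $\Pi_H$.*

The closed orbit gives a surjection $\Pi_H\to\bigotimes_j(\pi_j)_H\neq0$. The orbits in $B\backslash G$ over the closed orbit correspond to tuples of orbits for the $r$ factors, and $w'$ corresponds to the tuple of open orbits. So $M_{>w'}e_{\mathbf i'}\otimes u'$ maps to zero.

The only pairing of $\mathfrak m_j$ is the reversal. By Lemma 8(a), sections supported on the open orbit therefore span $(\pi_j)_H$. So $M_{\ge w'}e_{\mathbf i'}\otimes u'$ maps onto $\bigotimes_j(\pi_j)_H$. This proves Step 1.

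*Step 2: there is a homomorphism $S(\mathfrak m)\to\Pi$ with $u\mapsto\psi_yu'$, where $\psi_y$ is a product of $\psi_k$'s along a shortest sequence of adjacent exchanges realizing $y$.*

We can sort by repeatedly exchanging adjacent segments $\Delta=[a,b]$ and $\Delta'=[a',b']$, where $\Delta$ has the larger centre. There is a nonzero intertwining operator $\delta(\Delta)\times\delta(\Delta')\to\delta(\Delta')\times\delta(\Delta)$.

The concatenated word $\Delta\Delta'$ arises from just one shuffle in the target. Indeed, if its first $|\Delta|$ letters used a nonempty prefix of $\Delta'$, we would have $a\le a'$ and $b\le b'$, contradicting the inequality of centres. So, up to a nonzero scalar, the operator sends the generator to the basis vector of that shuffle. Compose these operators and project to $\Pi$.

*Step 3: $v_{\mathbf i,w_\tau}\psi_y$ is a lift for $(\mathbf i',w')$.*

Pairs of letters from the same $\mathfrak m_j$ are inversions of both $w_\tau$ and $w'$. No other pair is an inversion of $w'$. The other inversions of $w_\tau$ are the pairs from different $\mathfrak m_j$ whose segments have different centres.

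Among these last pairs, $y$ reverses those in which the larger centre has the larger $j$. That is exactly half of them, since $w_\tau$ negates centres and preserves $j$. Hence
$$\ell(w_\tau)=\ell(w')+2\ell(y).$$
So each adjacent exchange lowers the length of the involution by 2, and Lemma 5 applies at every step.

*Step 4: conclusion.*

The homomorphism of Step 2 is homogeneous, so its image $V$ is a graded quotient of $S(\mathfrak m)$. By Steps 1 and 3, $v_{\mathbf i,w_\tau}\otimes u$ has nonzero image in $\Pi_H$, hence in $V_H$.

By right exactness, some graded composition factor of $V$ has nonzero coinvariants in the degree (5). Say it is $L(\mathfrak n)$ shifted up by $e$. Lemma 8(c) gives $\mathfrak n=\mathfrak n^*$ and
$$2e\le\kappa(\mathfrak n)-\kappa(\mathfrak m)\le0.$$
By (K3), this factor is the head $L(\mathfrak m)$. ∎

### Proof of Theorem 2(a)

Split $\mathfrak m$ into pairs $\mathfrak m_j=\Delta+\Delta^*$. Take $\pi_j=S(\mathfrak m_j)$, which is distinguished by (D1).

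By Zelevinsky, the multisegments occurring in $S(\mathfrak m)$ arise by repeatedly replacing a linked pair by its union and intersection. This never decreases $c$, so it never increases $\kappa=-c$. Proposition 9 applies. ∎

### Proof of Theorem 2(b)

By Lemma 3, the core is a sum of $s(\mathfrak m)$ ladders as in (D2). For these take $\pi_j=L(\mathfrak m_j)$. Split the remaining segments into pairs $\Delta+\Delta^*$ and take their standard modules. These pairs contain none of the letters $0,\pm\frac12$.

Let $L(\mathfrak n)$ occur in $\Pi$, with $\mathfrak n=\mathfrak n^*$. We must show $\kappa(\mathfrak n)\le\kappa(\mathfrak m)$.

Order $\mathfrak n$ by decreasing centre. The product of its symmetric segments is irreducible. So the generator of $L(\mathfrak n)$ generates a copy of that product under the subalgebra acting on the middle letters. Hence $L(\mathfrak n)$ has a word $\mathbf j$ consisting, in order, of:

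1. its segments of positive centre;
2. all letters of its symmetric segments, in weakly increasing order;
3. its segments of negative centre.

This word is a shuffle of words of the $\pi_j$.

*Case $I=\mathbb Z$.* The word $\mathbf j$ contains $s(\mathfrak n)$ consecutive zeros. By (K2), each core ladder supplies at most one of them. So $s(\mathfrak n)\le s(\mathfrak m)$. Also $c(\mathfrak n)=c(\mathfrak m)$, since both are the multiplicity of $0$ in $\beta$.

*Case $I=\frac12+\mathbb Z$.* Let $g(\mathfrak m)$ count the segments beginning at $\frac12$. Then $c+g$ is the multiplicity of $\frac12$ in $\beta$. Define the *excess* of a prefix of a word as its number of letters $-\frac12$ minus its number of letters $\frac12$. The word $\mathbf j$ has a prefix of excess $s(\mathfrak n)-g(\mathfrak n)$: stop after the negative letters of the symmetric segments.

By (K2), the letters $\pm\frac12$ alternate in any word of a ladder, so its prefixes have excess at most 1. If a core ladder has a segment beginning at $\frac12$, then $\frac12$ comes first, and the excess is at most 0. There are $g(\mathfrak m)$ such ladders. Hence
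$$s(\mathfrak n)-g(\mathfrak n)\le s(\mathfrak m)-g(\mathfrak m).$$

In both cases $\kappa(\mathfrak n)\le\kappa(\mathfrak m)$, and Proposition 9 applies. ∎

## 5. Necessary conditions

We remain on one $*$-stable line, and use the following results of Jantzen and Mínguez [J, Mi].

For irreducible $\pi$ and $a\in I$, let $k$ be maximal such that a Jacquet module of $\pi$ contains an irreducible $\pi'\otimes\rho_a^{\times k}$. Then $\pi'=\mathsf R_a\pi$ is unique, and $\pi$ is a quotient of $\rho_a^{\times k}\times\mathsf R_a\pi$. Define $\mathsf L_a$ in the same way using the left factor. Then $(\mathsf R_a\pi)^*=\mathsf L_{-a}(\pi^*)$.

The multisegment of $\mathsf R_aL(\mathfrak m)$ is given by a bracket rule. List the segments by increasing end, breaking ties by decreasing beginning. Mark those beginning at $a$ by "(" and those beginning at $a+1$ by ")". Replace every unmatched $[a,b]$ by $[a+1,b]$.

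**Lemma 10.** If $\pi$ is irreducible and distinguished and $a\ne0$, then $\mathsf L_{-a}\mathsf R_a\pi$ is distinguished.

*Proof.* Apply (G) to $\rho_a^{\times k}\times\mathsf R_a\pi$. Since $a\ne0$, the factor $\sigma_{11}$ is empty. So a Jacquet module of $\mathsf R_a\pi$ contains $\rho_{-a}^{\times k}\otimes\sigma_{22}$ with $\sigma_{22}$ distinguished.

This $k$ is maximal. A left factor $\rho_{-a}^{\times(k+1)}$ for $\mathsf R_a\pi$ would be one for $\pi$, and $\pi\cong\pi^*$ would then give a right factor $\rho_a^{\times(k+1)}$. Thus $\sigma_{22}=\mathsf L_{-a}\mathsf R_a\pi$. ∎

### Proof of Theorem 2(c)

Let $a_0$ be the element of $I\cap\{0,\frac12\}$. We first show that for $a\ne a_0$ and any multisegment, $\mathsf R_a$ changes $\lambda$ only by deleting parts equal to 1.

For $a>a_0$ the core is unchanged. For $a<a_0$, list the core as in the bracket rule and record the negatives of the beginnings. Chains are the strictly decreasing subwords. By Greene's theorem, $\lambda$ is the transpose of the Robinson–Schensted shape of this word.

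Marked segments outside the core come earlier in the list, so they do not affect which opening brackets of the core are matched. Thus $\mathsf R_a$ acts on the word by a power of a Lascoux–Schützenberger crystal operator, and these operators preserve the shape.

Finally we must discard any empty segments $[\frac12,-\frac12]$. Each is incomparable with the whole core, so discarding it deletes a part 1. This proves the claim. Applying $*$ gives the same claim for $\mathsf L_{-a}$.

By Lemma 10, we can apply the operators $\mathsf L_{-a}\mathsf R_a$ until we reach a distinguished $L(\mathfrak n)$ fixed by every $\mathsf R_a$ with $a\ne a_0$. Segments with the largest beginning are unmatched, so all beginnings in $\mathfrak n$ are $\le a_0$. Since $\mathfrak n=\mathfrak n^*$, all ends are $\ge-a_0$.

The bracket matchings split $\mathfrak n$ into chains with beginnings $a_0,a_0-1,\dots,a_0-l+1$ and strictly decreasing ends $\ge-a_0$. In such a chain the sum of all beginnings and ends is $\ge0$, with equality only for
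$$\sum_{j=0}^{l-1}[a_0-j,\ l-1-a_0-j].$$
The total sum over $\mathfrak n$ is zero, so every chain has this form.

This multisegment is that of the Speh representation $u(\delta_l,l)$, where $\delta_l$ is attached to the segment of centre 0 and length $l-2a_0$. By §1, $\delta_l$ is distinguished exactly when $(-1)^{l-1}=\epsilon$. By (D3), the lengths $l$ of the other parity occur with even multiplicity.

The lengths $l$ are the parts of $\lambda(\mathfrak n)$, because a chain uses each beginning at most once. This proves (c), except for the part 1 on a bad line. On a bad line, $|\lambda(\mathfrak m)|\equiv s(\mathfrak m)\equiv0\pmod 2$ by Lemma 8(c), so that part also has even multiplicity. ∎

**Lemma 11.** Let $L(\mathfrak m)$ be distinguished, and let $\Delta=[a,b]\in\mathfrak m$ have $(b,a)$ lexicographically maximal. Obtain $\mathfrak m'$ by deleting all copies of $\Delta$ and $\Delta^*$. Then $L(\mathfrak m')$ is distinguished.

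*Proof.* Let $m$ be the multiplicity of $\Delta$.

Suppose $\Delta=\Delta^*$. Then $\pm b$ do not occur in $\mathfrak m'$. Apply (G) to $\delta(\Delta)^{\times m}\times L(\mathfrak m')$, which has $L(\mathfrak m)$ as a quotient. A nonempty $\sigma_{12}$ would contain $-b$, forcing $b$ to occur in $\mathfrak m'$. So $\sigma_{22}=L(\mathfrak m')$.

Suppose $\Delta\ne\Delta^*$, so that $a>-b$. Apply (G) to
$$\delta(\Delta)^{\times m}\times L(\mathfrak m')\times\delta(\Delta^*)^{\times m}.$$
This is a quotient of $S(\mathfrak m)$, so it has $L(\mathfrak m)$ as a quotient. A nonempty $\sigma_{11}$ would contain $b$ but not $-b$, which is impossible.

A nonempty $\sigma_{12}$ would now contain $b$, so $\sigma_{21}$ would contain $-b$. The support of $\sigma_{21}$ is a union of top pieces of segments of $\mathfrak m'$, so it would contain a whole segment $[-b,b']$ of $\mathfrak m'$. By the choice of $\Delta$ we have $b'>-a$. But $\sigma_{21}=\sigma_{12}^*$ is supported in $[-b,-a]$, a contradiction.

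So the two outer factors pair entirely with each other, and $\sigma_{22}=L(\mathfrak m')$. ∎

## 6. Proof of Theorem 1

The representation $L(\mathfrak m)$ is the product of its components on the different cuspidal lines. Group each line with its image under $*$. In (G), factors from different groups cannot be paired. So, using (D1) for the converse, $L(\mathfrak m)$ is distinguished exactly when the component of every group is. A group of two distinct lines contributes some $\pi\times\pi^*$, which is distinguished. We may therefore assume that $\mathfrak m$ lies on one $*$-stable line.

**Bad line.** Condition (E) is necessary by Lemma 8(c). If it holds, write $\mathfrak m=\mathfrak m'+2\mathfrak t$, where $\mathfrak t$ consists of symmetric segments and $\mathfrak m'$ has none. By (H2), the segments of $\mathfrak t$ are linked to no segment of $\mathfrak m$. Zelevinsky's irreducibility criterion gives
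$$L(\mathfrak m)=L(\mathfrak m')\times L(\mathfrak t)\times L(\mathfrak t)^*.$$
This is distinguished by Theorem 2(a) and (D1).

**Good line.** Condition (M) is sufficient by Theorem 2(b). Conversely, let $L(\mathfrak m)$ be distinguished. By Lemma 3 it suffices to prove $\omega(\mathfrak m)=s(\mathfrak m)$. We use induction on the number of segments.

Take $\Delta$ and $\mathfrak m'$ as in Lemma 11. Then $\omega(\mathfrak m')=s(\mathfrak m')$ by induction. There are three cases.

- If $\Delta$ is outside the core, neither number changes.
- If $\Delta$ is symmetric of multiplicity $m$, then $\omega(\mathfrak m)\le\omega(\mathfrak m')+m=s(\mathfrak m)$, so equality holds.
- If $\Delta$ is critical, then by (H1) we deleted just the chain $\Delta^*\prec\Delta$. Thus $s(\mathfrak m)\le\omega(\mathfrak m)\le s(\mathfrak m)+1$. By Theorem 2(c), $\lambda(\mathfrak m)$ has an even number of even parts, so
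$$\omega(\mathfrak m)\equiv|\lambda(\mathfrak m)|\equiv s(\mathfrak m)\pmod2.$$
Hence $\omega(\mathfrak m)=s(\mathfrak m)$. ∎

## References

These are cited from memory.

- [BKM] J. Brundan, A. Kleshchev, P. McNamara, *Homological properties of finite-type Khovanov–Lauda–Rouquier algebras*, Duke Math. J., 2014.
- [F] Y. Flicker, *On distinguished representations*, J. reine angew. Math., 1991.
- [G] M. Gurevich, *On a local conjecture of Jacquet, ladder representations and standard modules*, Math. Z., 2015.
- [GMM] M. Gurevich, J.-J. Ma, A. Mitra, *On two questions concerning representations distinguished by the Galois involution*, Forum Math., 2017.
- [H] V. Heiermann, *Opérateurs d'entrelacement et algèbres de Hecke avec paramètres d'un groupe réductif p-adique: le cas des groupes classiques*, Selecta Math., 2011.
- [J] C. Jantzen, *Jacquet modules of p-adic general linear groups*, Represent. Theory, 2007.
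- [K] S. Kato, *Poincaré–Birkhoff–Witt bases and Khovanov–Lauda–Rouquier algebras*, Duke Math. J., 2014.
- [KL] A. Kret, E. Lapid, *Jacquet modules of ladder representations*, C. R. Math., 2012.
- [M1] N. Matringe, *Distinguished generic representations of GL(n) over p-adic fields*, IMRN, 2011.
- [M2] N. Matringe, *Unitary representations of GL(n,K) distinguished by a Galois involution for a p-adic field K*, Pacific J. Math., 2014.
- [M3] N. Matringe, *Gamma factors of intertwining periods and distinction for inner forms of GL(n)*, J. Funct. Anal., 2021.
- [Mi] A. Mínguez, *Sur l'irréductibilité d'une induite parabolique*, J. reine angew. Math., 2009.
- [O] O. Offen, *On parabolic induction associated with a p-adic symmetric space*, J. Number Theory, 2017.
- [VV] M. Varagnolo, E. Vasserot, *Canonical bases and KLR-algebras*, J. reine angew. Math., 2011.
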